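\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\TC}{\operatorname{TC}}
\newcommand{\secat}{\operatorname{secat}}
\newcommand{\cat}{\operatorname{cat}}
\newcommand{\zcl}{\operatorname{zcl}}
\newcommand{\ob}{\mathfrak{o}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\sing}{\mathrm{sing}}

\begin{document}

\title{Spherical space forms of maximal\\ sequential topological complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
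\maketitle

\begin{abstract}
The $r$-th sequential topological complexity of a closed $d$-manifold is at most $rd$. For every $r\geq 2$ we determine all the odd-dimensional spherical space forms which attain this bound. The answer depends on the $2$-local structure of the fundamental group and on the binary expansion of the dimension. As a special case we prove Minowa's conjecture that $\TC_r(S^3/Q_{8m})=3r$ for all $r\geq 2$.
\end{abstract}

\section*{Introduction.}

The sectional category $\secat(p)$ of a fibration $p$ is one less than the minimal number of open sets, each carrying a section of $p$, needed to cover its base \cite{Sch}. For $r\geq 2$, the $r$-th sequential topological complexity $\TC_r(X)$ is the sectional category of the fibration $X^{[0,1]}\to X^r$ which evaluates a path at $r$ equally spaced times. It is due to Farber \cite{Far} for $r=2$ and to Rudyak \cite{R} in general, and it measures the difficulty of planning a motion through $r$ prescribed states.

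A closed connected $d$-manifold $M$ satisfies $\TC_r(M)\leq rd$, and a basic problem is to decide when equality holds. Costa and Farber \cite{C-F} reduced this problem, for $r=2$, to the non-vanishing of a power of a canonical cohomology class. The class has large twisted coefficients and its powers are hard to compute. For abelian fundamental groups they have been studied in \cite{C-V} and \cite{C-C-G-H-V}.

Spherical space forms are a natural test case for finite non-abelian groups. Lens spaces do not have maximal topological complexity, because they carry free circle actions \cite{G}. On the other hand, Iwase and Miyata \cite{I-M} proved that $\TC_2(S^3/Q_8)=6$. Minowa \cite{Mw} extended this to the generalized quaternion groups $Q_{8m}$ and conjectured \cite[Section 6]{Mw} that
$$\TC_r(S^3/Q_{8m})=3r\qquad\text{for all } r\geq 2,\ m\geq 1.$$

In this paper we solve the maximality problem for all space forms of odd dimension and all $r$. (In even dimensions the fundamental group has order at most two; see \cite{G-G-L} and \cite{D} for real projective spaces.) The answer involves the mod $2$ zero-divisor cup-length $\zcl_r(\RP^n)$. By \cite{C-G}, this is the largest number of factors in a non-zero product of the elements $e_1+e_l$ of the ring
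$$\F[e_1,\dots,e_r]/(e_1^{n+1},\dots,e_r^{n+1}).$$
Recall that a \textit{normal $2$-complement} of a finite group is a normal subgroup of odd order whose index is a power of $2$.

\medskip
\textbf{Theorem.} Let $M$ be a closed manifold of odd dimension $d\geq 3$ whose universal cover is a homotopy sphere. Let $\Gamma=\pi_1(M)$ and $r\geq 2$. Then $\TC_r(M)=rd$ if and only if the following three conditions hold.
\begin{enumerate}
\item[(a)] The Sylow $2$-subgroups of $\Gamma$ are not cyclic. (This forces $d=4n+3$ for some $n\geq 0$.)
\item[(b)] $\Gamma$ has a subgroup of index $2$. If $r=2$, then $\Gamma$ moreover has a normal $2$-complement.
\item[(c)] $\zcl_r(\RP^n)=rn$.
\end{enumerate}

Condition (c) always holds for $n=0$, so the theorem contains Minowa's conjecture. For $n>0$, Davis \cite{D} has determined exactly when (c) holds. It follows, for instance, that $\TC_r(M)$ is maximal for some $r$ if and only if $d\equiv 3 \pmod 8$, $\Gamma$ contains $Q_8$ and $H^1(M;\F)\neq 0$. We do not compute $\TC_r(M)$ in the cases where it is not maximal.

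\medskip
Section 1 describes the obstruction to lowering the bound $rd$, with one criterion for its vanishing and one for its non-vanishing. Section 2 reduces the problem to a quaternion group. In Section 3 we prove that the conditions are necessary. There we use a circle action to localize the obstruction at a few exceptional submanifolds, and we compute their contributions. In Section 4 we prove that the conditions are sufficient, by means of explicit mod $2$ cohomology classes. Section 5 assembles the proof and gives examples.

Unless other coefficients are shown, homology is taken with coefficients in $\Z$ and cohomology with coefficients in $\F$. We refer to \cite{B} for the standard facts on transfers and on groups with periodic cohomology.

\section{The top obstruction.}

Fix an integer $N\geq 3$, a finite group $G$ and a non-empty finite $G$-set $\Omega$. Let $I$ be the kernel of the augmentation $\Z\Omega\to\Z$, and let $v\in H^1(G;I)$ be the class of the extension $0\to I\to\Z\Omega\to\Z\to 0$.

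\begin{definition}
{\rm The \textit{obstruction} of a class $z\in H_N(G)$ is
$$\ob(z)=v^N\cap z\in H_0(G;I^{\otimes N})=(I^{\otimes N})_G.$$}
\end{definition}

The next statement is the criterion of Schwarz and of Costa and Farber, written in homological form as in \cite{C-V}.

\begin{proposition}\label{criterion}
Let $X$ be a closed connected oriented $N$-manifold, and let $f:X\to BG$ be surjective on fundamental groups. Let $p$ be a fibration over $X$ whose fibre has $\Omega$ as its set of path components, with monodromy given by $f$. Then $\secat(p)<N$ if and only if $\ob(f_*[X])=0$.
\end{proposition}

\begin{proof}
By \cite{Sch}, $\secat(p)<N$ if and only if the fibrewise join of $N$ copies of $p$ has a section. The fibre of this join is $(N-2)$-connected, with $\pi_{N-1}=I^{\otimes N}$, and the first obstruction to a section is $\pm f^*v^N$ (see \cite{Sch} and the proof of \cite[Theorem 7]{C-F}). There is no other obstruction, since $\dim X=N$. Poincar\'e duality identifies $H^N(X;I^{\otimes N})$ with $(I^{\otimes N})_G$, and $f^*v^N$ with $\ob(f_*[X])$.
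\end{proof}

\begin{lemma}\label{formal}
Let $z\in H_N(G)$.
\begin{enumerate}
\item[(i)] If a normal subgroup $K$ acts trivially on $\Omega$, then $\ob(z)$ equals the obstruction of the image of $z$ in $H_N(G/K)$.
\item[(ii)] Suppose that $z$ is the image of $z'\in H_N(E)$, where $E\leq G$, and that $\ob(z')=0$ with respect to some non-empty $E$-subset of $\Omega$. Then $\ob(z)=0$.
\item[(iii)] $\ob(z)=0$ if and only if, for each prime $p$, the transfer of $z$ to a Sylow $p$-subgroup has zero obstruction with respect to $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow from the naturality of $v$ and of the cap product. For (iii), the transfer of $\ob(z)$ is the obstruction of the transfer of $z$. If all these vanish, then $\ob(z)$ is annihilated by the indices of the Sylow subgroups, whose greatest common divisor is $1$.
\end{proof}

Let $J$ be the join of $N$ copies of $\Omega$. It is a simplicial $G$-complex of dimension $N-1$. An element of $G$ which fixes a point of $J$ fixes every vertex of the smallest simplex containing that point. We write $J^{\sing}$ for the subcomplex of points with non-trivial stabilizer. We say that a class in $H^*(G)$ \textit{vanishes on} a $G$-space $Y$ if its image in the Borel cohomology $H^*_G(Y)$ is zero.

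By a \textit{free $G$-manifold} we mean a closed oriented smooth $N$-manifold $W$ with a smooth, free, orientation-preserving action of $G$. It defines a class $[W/G]\in H_N(G)$. Equivariant maps $W\to J$ are the sections of the $N$-fold fibrewise join of the covering $W\times_G\Omega\to W/G$. Hence the existence of such a map implies $\ob[W/G]=0$. The converse holds when $W$ is connected, by Proposition \ref{criterion}.

The first of the next two lemmas is a variant of the upper bounds in \cite{G} and \cite{F-G-L-O}.

\begin{lemma}\label{circle}
Let $W$ be a free $G$-manifold with a smooth action of a circle $T$ which commutes with $G$ and is non-trivial on each component. If the stabilizer in $G$ of every $T$-orbit fixes a point of $\Omega$, then $\ob[W/G]=0$.
\end{lemma}

\begin{proof}
By \cite{I}, $W/T$ is a $G$-CW complex of dimension $N-1$. For each of its isotropy groups $R$, the fixed set $J^R$ is the join of $N$ copies of the non-empty set $\Omega^R$, so it is $(N-2)$-connected. A $G$-map $W/T\to J$ can therefore be built cell by cell.
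\end{proof}

\begin{lemma}\label{detect}
Let $W$ be a connected free $G$-manifold. If some class $c\in H^N(G)$ vanishes on $J^{\sing}$ and is non-zero in $H^N(W/G)$, then $\ob[W/G]\neq 0$.
\end{lemma}

\begin{proof}
The action is free outside $J^{\sing}$ and $\dim J<N$. So
$$H^N_G(J,J^{\sing})=H^N(J/G,J^{\sing}/G)=0,$$
and $c$ vanishes on $J$. If $\ob[W/G]$ were zero, there would be a $G$-map $W\to J$, and $c$ would vanish on $W$.
\end{proof}

\section{Reduction to a quaternion group.}

From now on $M$, $\Gamma$, $d$ and $r$ are as in the theorem. We put
$$N=rd,\qquad \Omega=\Gamma^r/\Delta,$$
where $\Delta$ is the diagonal subgroup. An element $(g_1,\dots,g_r)$ fixes the point $(\gamma_1,\dots,\gamma_r)\Delta$ if and only if $\gamma_l^{-1}g_l\gamma_l$ is independent of $l$. In particular, \textit{an element of $\Gamma^r$ has a fixed point in $\Omega$ if and only if its coordinates are conjugate in $\Gamma$.}

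Since $d$ is odd, $M$ is orientable. The group $\Gamma$ has periodic cohomology, so its Sylow subgroups are cyclic or generalized quaternion. If a quaternion group occurs, then $4$ divides $d+1$. By Milnor's theorem \cite{Mi}, an element of order $2$ in $\Gamma$ is central.

When a Sylow $2$-subgroup $Q$ is not cyclic we use the following notation. Write $d=4n+3$. Let $T\subset\C\subset\HH$ be the unit circle. Identify $Q$ with the group of unit quaternions generated by $\qj$ and a cyclic $2$-group $C\subset T$ containing $\qi$. The elements of $Q\setminus C$ have order $4$ and form two conjugacy classes of $Q$. Let $Q$ act on the unit sphere $S^d\subset\HH^{n+1}$ by left multiplication, and set
$$\Gb=Q^r/\{\pm1\},\qquad W=(S^d)^r/\{\pm1\},$$
where $-1$ stands for $(-1,\dots,-1)$. Since $-1$ is central in $\Gamma$, the group $\Gb$ acts on $\Omega$. The space $W$ is a connected free $\Gb$-manifold, with $W/\Gb=(S^d/Q)^r$.

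\begin{proposition}\label{reduction}
If the Sylow $2$-subgroups of $\Gamma$ are cyclic, then $\TC_r(M)<N$. Otherwise, $\TC_r(M)=N$ if and only if $\ob[W/\Gb]\neq 0$.
\end{proposition}

\begin{proof}
The evaluation fibration over $M^r$ is equivalent to the diagonal map, so the components of its fibre form the $\Gamma^r$-set $\Omega$. By Proposition \ref{criterion} and Lemma \ref{formal}(iii), $\TC_r(M)<N$ if and only if, for every Sylow subgroup $P$ of $\Gamma$, the cross product $[\widetilde M/P]^{\times r}\in H_N(P^r)$ has zero obstruction.

For any free action of $P$ on a homotopy $d$-sphere, the fundamental class of the quotient generates $H_d(P)$. Two such classes are thus multiples of one another. So we may replace $\widetilde M$ by $S^d$ with any free linear action of $P$.

If $P$ is cyclic, let it act by complex scalars, and let $T$ act diagonally by scalars on $(S^d)^r$. The stabilizer in $P^r$ of each $T$-orbit is the diagonal copy of $P$, which fixes $\Delta\in\Omega$. The obstruction vanishes by Lemma \ref{circle}. If $P=Q$, the obstruction equals $\ob[W/\Gb]$ by Lemma \ref{formal}(i).
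\end{proof}

Until the end of Section 4 we assume that $Q$ is not cyclic. We need three classical facts about conjugacy in $\Gamma$.

\begin{lemma}\label{groups}
\begin{enumerate}
\item[(i)] If $\lambda:\Gamma\to\F$ is a homomorphism and $Q\cap\ker\lambda$ is cyclic, then $\Gamma$ has a normal $2$-complement.
\item[(ii)] If $\Gamma$ has no subgroup of index $2$, then every element of order $4$ in $Q$ is conjugate to $\qi$ in $\Gamma$.
\item[(iii)] If $\Gamma$ has no normal $2$-complement, then some element of $Q\setminus C$ is conjugate to $\qi$ in $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The group $\ker\lambda$ has a cyclic Sylow $2$-subgroup, so it has a normal $2$-complement by Burnside's transfer theorem. This subgroup is characteristic in $\ker\lambda$, hence normal in $\Gamma$.

For the other two parts, let $\lambda:\Gamma\to\F$ be the sign of the action on $\Gamma/C$. The cardinality of this set is twice an odd number, and $-1$ acts trivially on it. If $g\in Q$ has order $4$ and is not conjugate to $\qi$, then it is not conjugate into $C$. So $g$ acts as an involution without fixed points, and $\lambda(g)=1$. This proves (ii). If no element of $Q\setminus C$ is conjugate to $\qi$, then $Q\cap\ker\lambda=C$, so (iii) follows from (i).
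\end{proof}

\section{Vanishing of the obstruction.}

\subsection{Localization}

Let $\theta\in T$ act on $(S^d)^r$ by $x\mapsto x\theta^{-1}$ in every factor. This action commutes with $Q^r$ and induces an action of $\overline T=T/\{\pm1\}$ on $W$. We first locate the orbits at which the hypothesis of Lemma \ref{circle} can fail.

\begin{definition}
{\rm An element $g=(g_1,\dots,g_r)\in Q^r$ is \textit{mixed} if all the $g_l$ have order $4$ and they are not all conjugate in $\Gamma$. For such an element we put
$$F_g=\{x\in(S^d)^r\mid g_lx_l=x_l\qi\ \text{ for all } l\}.$$}
\end{definition}

\begin{lemma}\label{isotropy}
If $x\in(S^d)^r$ lies in no $F_g$, then the stabilizer of $xT$ in $Q^r$ fixes a point of $\Omega$.
\end{lemma}

\begin{proof}
An element $g$ of the stabilizer satisfies $gx=x\theta$ for a unique $\theta\in T$, and $\theta$ determines $g$. So the stabilizer is cyclic. Let $g$ be a generator. Each $g_l$ is conjugate to $\theta$ in the group of unit quaternions.

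If $\theta=\pm1$, all the $g_l$ are equal. If $\theta$ has order at least $8$, then each $g_l$ lies in $C$ and equals $\theta^{\pm1}$, so the $g_l$ are conjugate in $Q$. If $\theta$ has order $4$, we may choose the generator so that $\theta=\qi$, and then $g$ is not mixed by hypothesis. In every case $g$ has a fixed point in $\Omega$.
\end{proof}

The sets $F_g$ are pairwise disjoint and $T$-invariant, and $hF_g=F_{hgh^{-1}}$ for $h\in Q^r$. Fix a mixed element $g$, and let $C_l$ be the centralizer of $g_l$ in $Q$. This is $C$ if $g_l=\pm\qi$, and $\langle g_l\rangle$ otherwise. Since $g$ is mixed, some $g_l$ is different from $\pm\qi$. We number the factors so that $|C_1|=4$.

Choose unit quaternions $u_l$ with $g_l=u_l\qi u_l^{-1}$. Conjugation by $u_l$ identifies $C_l$ with a subgroup of $T$ containing $\qi$. Write
$$x_l=u_l(x_l'+x_l''\qj),\qquad x'_l,x''_l\in\C^{n+1}.$$
Then $F_g$ is defined by $x''_1=\dots=x''_r=0$, so $F_g\cong(S^{2n+1})^r$. An element $(c_1,\dots,c_r,\theta)$ of $C_1\times\dots\times C_r\times T$ acts by
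\begin{equation}\label{weights}
x'_l\mapsto c_l\theta^{-1}x'_l,\qquad x''_l\mapsto c_l\theta\,x''_l.
\end{equation}
Let $E=(\C^{n+1})^r$ be the space of the coordinates $x''$. We denote unit spheres and discs by $S(-)$ and $D(-)$. Letting the same element act on an extra summand $\C$ by $\theta^2$, we define
$$W_g=\bigl(F_g\times S(E\oplus\C)\bigr)/T,\qquad A_g=(C_1\times\dots\times C_r)/\{\pm1\}\leq\Gb.$$

The formulas (\ref{weights}) make sense for all $c_l\in T$. They extend the action of $A_g$ on $W_g$ to the torus $\widehat T=T^r/\{\pm1\}$, and this action is free. Indeed, if $(c,\theta)$ fixes a point of $F_g\times S(E\oplus\C)$, then $c_l=\theta$ for all $l$. It then acts on $E\oplus\C$ as the scalar $\theta^2$, so $\theta=\pm1$.

Thus $W_g$ is a free $A_g$-manifold. Let $z_g\in H_N(\Gb)$ be the image of $[W_g/A_g]$.

\begin{proposition}\label{localization}
We have $\ob[W/\Gb]=\sum_g\pm\,\ob(z_g)$, where $g$ runs over representatives of the $Q^r$-conjugacy classes of mixed elements.
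\end{proposition}

\begin{proof}
For small $\varepsilon>0$, the inequalities $\sum_l|g_lx_l-x_l\qi|^2\leq\varepsilon$ define disjoint tubular neighbourhoods $F_g\times D(E)$ of the $F_g$. They are $T$-invariant and are permuted by $Q^r$. Let $U$ be the image of their union in $W$. By (\ref{weights}) and the computation just made, $\Gb\times\overline T$ acts freely on $\partial U$.

Let $V=\partial U\times_{\overline T}D^2$ be the disc bundle bounded by the circle bundle $\partial U\to\partial U/\overline T$. Consider the free $\Gb$-manifolds
$$W'=(W\setminus\operatorname{int}U)\cup V,\qquad W''=U\cup(-V).$$
They satisfy $[W/\Gb]=[W'/\Gb]+[W''/\Gb]$.

The circle action extends over $V$ by rotating the discs. The $\overline T$-orbits in $V$ have trivial stabilizer in $\Gb$, because $\Gb$ acts freely on $\partial U/\overline T$. Lemmas \ref{isotropy} and \ref{circle} now give $\ob[W'/\Gb]=0$.

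Finally, write $S(E\oplus\C)=D(E)\times S^1\,\cup\,S(E)\times D^2$. This decomposes $W_g$ into $(F_g\times D(E))/\{\pm1\}$ and the corresponding component of $V$. So $W_g$ is the component of $W''$ determined by $g$. Its stabilizer in $\Gb$ is $A_g$. Hence $[W''/\Gb]=\sum_g\pm z_g$.
\end{proof}

\begin{corollary}\label{noindex}
If $\Gamma$ has no subgroup of index $2$, then $\ob[W/\Gb]=0$.
\end{corollary}

\begin{proof}
By Lemma \ref{groups}(ii) there are no mixed elements.
\end{proof}

\subsection{The local contributions}

We compute $z_g$ from the principal $\widehat T$-bundle $W_g\to X=W_g/\widehat T$. The characters $\alpha_l=c_l\theta^{-1}$ and $\beta=\theta^2$ identify $(T^r\times T)/\{\pm1\}$ with $T^{r+1}$. This torus acts on $x'_l$ by $\alpha_l$, on $x''_l$ by $\alpha_l\beta$, and on the summand $\C$ by $\beta$. So $X$ is a complex projective bundle over $(\CP^n)^r$, and
\begin{equation}\label{ring}
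H^*(X)=\F[y_1,\dots,y_r,\zeta]\Big/\Bigl(y_1^{n+1},\dots,y_r^{n+1},\ \zeta\prod_l(\zeta+y_l)^{n+1}\Bigr),
\end{equation}
where $y_l$ and $\zeta$ are the mod $2$ first Chern classes of $\alpha_l$ and $\beta$.

As coordinates on $\widehat T$ we take the characters
\begin{equation}\label{coordinates}
c_1^2=\alpha_1^2\beta,\qquad c_lc_1^{-1}=\alpha_l\alpha_1^{-1}\quad(2\leq l\leq r).
\end{equation}
Since $C_1=\langle\qi\rangle$ is contained in every $C_l$, these coordinates identify $A_g$ with $\Z/2\times C_2\times\dots\times C_r$. The factor $\Z/2$ is generated by the class of $g$.

\begin{proposition}\label{arithmetic}
If $\zcl_r(\RP^n)<rn$, then $z_g=0$ for every mixed element $g$. Hence $\ob[W/\Gb]=0$.
\end{proposition}

\begin{proof}
The bundle $W_g/A_g\to X$ is the pullback of the torus bundle $BA_g\to B\widehat T$ along the classifying map $f:X\to B\widehat T$. So $[W_g/A_g]$ is, up to sign, the image of $f_*[X]$ under the Gysin homomorphism
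$$H_{N-r}(B\widehat T)\to H_N(A_g).$$
In the coordinates (\ref{coordinates}) this torus bundle is a product of circle bundles, the first of which is $\RP^\infty\to\CP^\infty$. The Gysin homomorphism of that factor takes values in the groups $H_{2k+1}(\RP^\infty)=\Z/2$. As $H_*(B\widehat T)$ is spanned by cross products, the Gysin homomorphism above is annihilated by $2$. It therefore suffices to prove that $f_*[X]$ vanishes mod $2$.

By (\ref{coordinates}), the image of $f^*$ is generated by $\zeta$ and the classes $y_1+y_l$. Let $h(y,\zeta)$ be a polynomial in these classes, homogeneous of the top degree. By (\ref{ring}) and the usual formula for integration over a projective bundle, $\langle h,[X]\rangle$ is the coefficient of $(y_1\cdots y_r)^n$ in the power series
$$h(y,1)\prod_l(1+y_l)^{-n-1}.$$

We change variables by $e_l=y_l+y_l^2$. In one variable, and for $0\leq k\leq n$, the coefficient of $y^n$ in $(y+y^2)^{n-k}(1+y)^{-n-1}$ is
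$$\binom{-k-1}{k}=\pm\binom{2k}{k},$$
which is odd only for $k=0$. Powers of $y+y^2$ higher than the $n$-th contribute nothing. It follows that $\langle h,[X]\rangle$ is the coefficient of $(e_1\cdots e_r)^n$ in $h(y,1)$, expanded as a power series in the $e_l$.

Over $\F$ the inverse substitution is $y_l=\sum_{j\geq 0}e_l^{2^j}$, so that
$$y_1+y_l=\sum_{j\geq 0}(e_1+e_l)^{2^j}.$$
Thus $h(y,1)$ is a power series in the elements $e_1+e_l$. The hypothesis says that $(e_1\cdots e_r)^n$ occurs in no product of these elements. So $\langle h,[X]\rangle=0$.
\end{proof}

There is one more case of vanishing, which is special to $r=2$.

\begin{proposition}\label{two}
If $r=2$, $n=0$ and $\Gamma$ has no normal $2$-complement, then $\ob[W/\Gb]=0$.
\end{proposition}

\begin{proof}
By Corollary \ref{noindex} we may assume that $\Gamma$ has a subgroup of index $2$. Then $|Q|\geq 16$ by Lemma \ref{groups}(i). Say that an element of order $4$ in $Q$ has type A if it is conjugate to $\qi$ in $\Gamma$, and type B otherwise. By Lemma \ref{groups}(iii), any two elements of type B are conjugate.

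A subgroup of $Q$ isomorphic to $Q_8$ has the form $\langle\qi,q\rangle$ with $q\notin C$. Since $\qi$ is a square in $C$, the elements $q$ and $\qi q$ are conjugate in $Q$. So the three pairs $\pm\qi$, $\pm q$, $\pm\qi q$ have types AAA or ABB. Any bijection between two such triples matches some pair with a pair of the same type.

Let $g$ be mixed, let $t$ be its class in $\Gb$, and let $K$ be the centralizer of $t$ in $\Gb$. Here $X=\CP^2$, and (\ref{coordinates}) shows that $W_g/A_g=\RP^5\times(T/C_2)$. So $z_g$ is, up to sign, the image of $[\RP^5]\times[(1,c)]$ under the multiplication $\langle t\rangle\times K\to K\leq\Gb$. Here $c$ generates $C_2$, and $[k]$ denotes the class in $H_1(K)$ of an element $k$.

Choose $s_l\in Q$ anticommuting with $g_l$, and put $s=(s_1,s_2)$ and $s'=(s_1,cs_2)$. These define involutions of $K$, and $[(1,c)]=[s']-[s]$. So $z_g$ is a difference of two classes which come from the four-groups $\langle t,s\rangle$ and $\langle t,s'\rangle$.

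Let $R$ be either of these groups. Each coordinate projection maps $R$ isomorphically onto a subgroup $Q_8/\{\pm1\}$ of $Q/\{\pm1\}$. By the second paragraph, some involution $u\in R$ has conjugate coordinates, and so fixes a point $\omega\in\Omega$. It acts trivially on the orbit $R\omega$, and $H_6(R/\langle u\rangle)=H_6(\Z/2)=0$. By Lemma \ref{formal}(i) and (ii), every class coming from $H_6(R)$ has zero obstruction. Thus $\ob(z_g)=0$, and Proposition \ref{localization} applies.
\end{proof}

\section{Non-vanishing of the obstruction.}

We now apply Lemma \ref{detect} to $\Gb$. The stabilizers on $J$ are controlled by centralizers in $\Gamma$, whose role in topological complexity was brought out by Farber and Mescher \cite{F-M} and exploited in \cite{Mw}.

We use the following description of $H^*(Q)$ \cite[IV.2.10, IV.2.11]{A-M}. The subalgebra $B$ generated by $H^1(Q)\cong\F^2$ is a Poincar\'e duality algebra of dimension $3$, and $\lambda^2\neq0$ for every non-zero $\lambda\in H^1(Q)$. Moreover $H^*(Q)=B\otimes\F[e]$, where $e$ is the Euler class of the representation $\HH$. By the Gysin sequence,
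$$H^*(W/\Gb)=B^{\otimes r}\otimes\F[e_1,\dots,e_r]/(e_1^{n+1},\dots,e_r^{n+1}).$$
For a homomorphism $\lambda$ from $Q$ or $\Gamma$ to $\F$, we write $\lambda_l\in H^1(\Gb)$ for $\lambda$ applied to the $l$-th coordinate. This is well defined, because $-1$ is a square in $Q$.

\begin{lemma}\label{enough}
Suppose that $\zcl_r(\RP^n)=rn$. If some homogeneous polynomial $u\in H^*(\Gb)$ in the classes $\lambda_l$, $\lambda\in H^1(Q)$, vanishes on $J^{\sing}$ and is non-zero in $B^{\otimes r}$, then $\ob[W/\Gb]\neq 0$.
\end{lemma}

\begin{proof}
By Poincar\'e duality there is a polynomial $u'$ of the same kind such that $uu'$ is the top class of $B^{\otimes r}$.

The representation $q\mapsto g_lqg_1^{-1}$ of $Q^r$ on $\HH$ factors through $\Gb$. Its mod $2$ Euler class is $e_1+e_l$, as one sees in $H^4(BS^3\times BS^3)$ by restricting to the two factors. By hypothesis, some product $u''$ of these classes equals $(e_1\cdots e_r)^n$ in $H^*(W/\Gb)$. Lemma \ref{detect} applies to $c=uu'u''$.
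\end{proof}

For $p\in J$, let $R(p)\leq Q$ be the first coordinate projection of the stabilizer of $p$ in $Q^r$. This projection is injective, so the stabilizer of $p$ in $\Gb$ is isomorphic to $R(p)/\{\pm1\}$.

\begin{lemma}\label{open}
Let $\lambda:\Gamma\to\F$ be a homomorphism. There is an open invariant set $O_\lambda\subset J$ such that $\lambda_1+\lambda_2$ vanishes on $O_\lambda$, and such that $p\in O_\lambda$ whenever $\lambda$ is zero on the centralizer of $R(p)$ in $\Gamma$.
\end{lemma}

\begin{proof}
Define a function $\phi:J\to\mathbb{R}$, affine on simplices, by
$$\phi\bigl((\gamma_1,\dots,\gamma_r)\Delta\bigr)=(-1)^{\lambda(\gamma_1)+\lambda(\gamma_2)}.$$
It is an equivariant map to the sign representation with Euler class $\lambda_1+\lambda_2$. So this class vanishes on $O_\lambda=\{\phi\neq0\}$.

Let $(1,\gamma_2,\dots)\Delta$ and $(1,\gamma'_2,\dots)\Delta$ be vertices of the smallest simplex containing $p$. Every $g$ in the stabilizer of $p$ satisfies
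$$\gamma_2g_1\gamma_2^{-1}=g_2=\gamma_2'g_1(\gamma_2')^{-1}.$$
So $\gamma_2^{-1}\gamma'_2$ centralizes $R(p)$. If $\lambda$ is zero on this centralizer, then $\phi$ is constant on the simplex and $\phi(p)=\pm1$.
\end{proof}

\begin{proposition}\label{complement}
If $\Gamma$ has a normal $2$-complement and $\zcl_r(\RP^n)=rn$, then $\ob[W/\Gb]\neq0$.
\end{proposition}

\begin{proof}
There is a retraction $\rho:\Gamma\to Q$, along which we extend the characters of $Q$ to $\Gamma$. If $p\in J^{\sing}$, then $R(p)$ is not central in $Q$. The retraction maps the centralizer of $R(p)$ in $\Gamma$ into its centralizer in $Q$. The latter is a proper subgroup of $Q$, so some non-zero character vanishes on it.

Let $\lambda,\mu$ be a basis of $H^1(Q)$. By Lemma \ref{open}, the sets $O_\lambda$, $O_\mu$ and $O_{\lambda+\mu}$ cover $J^{\sing}$. Hence
$$u=(\lambda_1+\lambda_2)(\mu_1+\mu_2)(\lambda_1+\lambda_2+\mu_1+\mu_2)$$
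vanishes on $J^{\sing}$. Its component of bidegree $(2,1)$ in $B\otimes B$ is $\lambda^2\otimes\mu+\mu^2\otimes\lambda$, which is not zero. We conclude by Lemma \ref{enough}.
\end{proof}

When there is no normal $2$-complement, we compensate for the missing characters by using a third factor.

\begin{proposition}\label{three}
If $\Gamma$ has a subgroup of index $2$, $r\geq3$ and $\zcl_r(\RP^n)=rn$, then $\ob[W/\Gb]\neq0$.
\end{proposition}

\begin{proof}
Let $\lambda:\Gamma\to\F$ be non-zero. It is non-zero on $Q$, which has odd index. By Proposition \ref{complement} and Lemma \ref{groups}(i), we may assume that $Q\cap\ker\lambda$ is not cyclic. Then $|Q|\geq 16$, $\lambda$ is non-zero on $C$, and $\lambda(\qi)=0$. Put
$$w=(\lambda_1+\lambda_2)(\lambda_1+\lambda_3)(\lambda_2+\lambda_3)=\sum_{1\leq l\neq m\leq3}\lambda_l^2\lambda_m.$$
The class $u=(\lambda_1+\lambda_2)w$ is non-zero in $B^{\otimes r}$, since its component of tridegree $(2,0,2)$ is $\lambda_1^2\lambda_3^2$. By Lemma \ref{enough}, it remains to show that $u$ vanishes on $J^{\sing}$. We do this in three steps.

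\smallskip
\textit{Step 1.} Let $t\in\Gb$ be an involution with a fixed point in $\Omega$, and let $K$ be its centralizer. We show that $w$ restricts to zero on $K$.

Represent $t$ by $(g_1,\dots,g_r)$. The $g_l$ are conjugate in $\Gamma$. So they have order $4$, and $b=\lambda(g_l)$ does not depend on $l$. Let $N_l$ be the normalizer of $\langle g_l\rangle$ in $Q$. It is $Q$ if $g_l=\pm\qi$, and it is $\langle \qi,g_l\rangle\cong Q_8$ otherwise. Let $\eta_l\in H^1(N_l/\{\pm1\})$ be the character which is $1$ exactly on the elements inverting $g_l$. Let $\kappa_l\in H^2(N_l/\{\pm1\})$ be the class of the central extension $N_l$.

The group $K$ consists of the classes of those $h\in Q^r$ which either centralize all the $g_l$ or invert all of them. So the $l$-th projection maps $K$ to $N_l/\{\pm1\}$, and all the $\eta_l$ pull back to the same class $\eta\in H^1(K)$. All the $\kappa_l$ also pull back to one class $\kappa$, namely the restriction of the class of the extension $Q^r\to\Gb$. We claim that in $H^2(K)$
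\begin{equation}\label{quadratic}
\lambda_l^2+\eta\lambda_l=b\,(\kappa+\eta^2)\qquad\text{for all } l.
\end{equation}
There are three cases.
\begin{enumerate}
\item[$\bullet$] If $b=1$, then $N_l\cong Q_8$, and $\lambda,\eta_l$ form a basis of its characters. So $\kappa_l=\lambda^2+\lambda\eta_l+\eta_l^2$.
\item[$\bullet$] If $b=0$ and $N_l\cong Q_8$, then $\lambda$ restricts to $0$ or to $\eta_l$. So $\lambda(\lambda+\eta_l)=0$.
\item[$\bullet$] If $b=0$ and $N_l=Q$, consider the quadratic form $\lambda(\lambda+\eta_l)$ on the abelianization of $Q$. It is non-zero only on the class of a generator of $C$. So it is the extension class of the dihedral quotient of order $8$ of $Q/\{\pm1\}$, and it vanishes in $H^2(Q/\{\pm1\})$.
\end{enumerate}
This proves (\ref{quadratic}). Denoting its right-hand side by $\nu$, we obtain on $K$
$$w=\sum_{1\leq l\neq m\leq3}(\eta\lambda_l+\nu)\lambda_m=0,$$
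because each term occurs twice.

\smallskip
\textit{Step 2.} Let $O'\subset J^{\sing}$ be the set of points whose stabilizer in $\Gb$ is cyclic. The stabilizer of a point contains the stabilizers of all nearby points. So $O'$ is open in $J^{\sing}$, and the unique involution in the stabilizer is a locally constant equivariant function on $O'$. On each component of the Borel construction of $O'$, the map to $B\Gb$ therefore factors through $BK$ for a group $K$ as in Step 1. Hence $w$ vanishes on $O'$.

\smallskip
\textit{Step 3.} Let $p\in J^{\sing}\setminus O'$, so that $R(p)$ is not abelian. Let $\gamma\in\Gamma$ be an element of $2$-power order which centralizes $R(p)$. Together they generate a non-abelian $2$-subgroup of $\Gamma$, which is generalized quaternion and has $\gamma$ in its centre. So $\gamma=\pm1$. It follows that $\lambda$ is zero on the centralizer of $R(p)$, and $p\in O_\lambda$ by Lemma \ref{open}.

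Thus $O'$ and $O_\lambda$ cover $J^{\sing}$, and $u=(\lambda_1+\lambda_2)w$ vanishes on $J^{\sing}$.
\end{proof}

\section{The classification and some examples.}

\begin{proof}[Proof of the theorem]
By Proposition \ref{reduction}, condition (a) is necessary, and under (a) we have to decide whether $\ob[W/\Gb]\neq0$.

Suppose that $\ob[W/\Gb]\neq0$. Then $\Gamma$ has a subgroup of index $2$ by Corollary \ref{noindex}, and (c) holds by Proposition \ref{arithmetic}. For $r=2$, condition (c) says that $\binom{2n}{n}$ is odd, so $n=0$. In that case $\Gamma$ has a normal $2$-complement by Proposition \ref{two}. So (b) holds.

Conversely, (b) and (c) imply that $\ob[W/\Gb]\neq0$. This is Proposition \ref{complement} for $r=2$ and Proposition \ref{three} for $r\geq3$.
\end{proof}

The group $Q_{8m}$ has non-cyclic Sylow $2$-subgroups, and its elements of odd order form a normal $2$-complement. We obtain Minowa's conjecture.

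\begin{corollary}
For all $m\geq1$ and $r\geq2$ one has $\TC_r(S^3/Q_{8m})=3r$.
\end{corollary}

To make the theorem explicit in higher dimensions, let $n=\sum_j\varepsilon_j2^j>0$ be a binary expansion. Davis \cite[Section 3]{D} proved that $\zcl_r(\RP^n)=rn$ if and only if $n$ is even, $r\geq3$, and
$$r\sum_{j\leq k}(1-\varepsilon_j)2^j\ \geq\ 2^{k+1}-1$$
for every $k$ such that $\varepsilon_{k+1}=0$ and $\varepsilon_k=\varepsilon_{k-1}=1$. For even $n$ this holds for all large $r$, which gives the following statement.

\begin{corollary}\label{eventually}
For $M$ as in the theorem, the following are equivalent.
\begin{enumerate}
\item[(i)] $\TC_r(M)=rd$ for some $r\geq2$.
\item[(ii)] $\TC_r(M)=rd$ for all sufficiently large $r$.
\item[(iii)] $d\equiv3\pmod 8$, $\Gamma$ contains $Q_8$, and $H^1(M;\F)\neq0$.
\end{enumerate}
\end{corollary}

Farber and Oprea \cite{F-O} asked for which spaces $X$ the series $\sum_{r\geq1}\TC_{r+1}(X)x^r$ has the form $P(x)/(1-x)^2$, where $P$ is a polynomial with $P(1)=\cat(X)$. All manifolds satisfying the conditions of Corollary \ref{eventually} have this property, since $\TC_r(M)\leq r\cat(M)$ forces $\cat(M)=d$. For $S^3/Q_{8m}$ the series is $3x(2-x)/(1-x)^2$.

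\medskip
\noindent\textbf{Examples}
\begin{enumerate}
\item The binary tetrahedral and binary icosahedral groups have no subgroup of index $2$. So their space forms are never maximal. In particular, the Poincar\'e homology sphere has $\TC_r\leq 3r-1$ for all $r$, although its odd-sheeted cover $S^3/Q_8$ has $\TC_r=3r$.

\item The binary octahedral group $O^*$ has a subgroup of index $2$ but no normal $2$-complement. So $\TC_2(S^3/O^*)\leq5$, while $\TC_r(S^3/O^*)=3r$ for all $r\geq3$.

\item No space form of odd dimension $d>3$ has $\TC_2=2d$.

\item A space form $S^7/Q_{8m}$ is maximal for no value of $r$. A space form $S^{11}/Q_{8m}$ is maximal exactly for $r\geq3$, and $S^{27}/Q_{8m}$ is maximal exactly for $r\geq7$.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{A-M} A. Adem and R.J. Milgram. \textit{Cohomology of Finite Groups}. Second edition, Springer, 2004.

\bibitem{B} K.S. Brown. \textit{Cohomology of Groups}. Graduate Texts in Mathematics 87, Springer, 1982.

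\bibitem{C-C-G-H-V} N. Cadavid-Aguilar, D.C. Cohen, J. Gonz\'alez, S. Hughes and L. Vandembroucq. On the higher topological complexity of manifolds with abelian fundamental group. Preprint.

\bibitem{C-G} N. Cadavid-Aguilar, J. Gonz\'alez, D. Guti\'errez, A. Guzm\'an-S\'aenz and A. Lara. Sequential motion planning algorithms in real projective spaces: an approach to their immersion dimension. \textit{Forum Math.} 30 (2018), 397--417.

\bibitem{C-V} D.C. Cohen and L. Vandembroucq. On the topological complexity of manifolds with abelian fundamental group. \textit{Forum Math.} 33 (2021).

\bibitem{C-F} A. Costa and M. Farber. Motion planning in spaces with small fundamental groups. \textit{Commun. Contemp. Math.} 12 (2010), 107--119.

\bibitem{D} D.M. Davis. A lower bound for higher topological complexity of real projective space. \textit{J. Pure Appl. Algebra} 222 (2018); arXiv:1709.04443.

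\bibitem{Far} M. Farber. Topological complexity of motion planning. \textit{Discrete Comput. Geom.} 29 (2003), 211--221.

\bibitem{F-G-L-O} M. Farber, M. Grant, G. Lupton and J. Oprea. Bredon cohomology and robot motion planning. \textit{Algebr. Geom. Topol.} 19 (2019), 2023--2059.

\bibitem{F-M} M. Farber and S. Mescher. On the topological complexity of aspherical spaces. \textit{J. Topol. Anal.} 12 (2020), 293--319.

\bibitem{F-O} M. Farber and J. Oprea. Higher topological complexity of aspherical spaces. \textit{Topology Appl.} 258 (2019), 142--160.

\bibitem{G-G-L} J. Gonz\'alez, D. Guti\'errez and A. Lara. Projective product coverings and sequential motion planning algorithms in real projective spaces. arXiv:1605.07966.

\bibitem{G} M. Grant. Topological complexity, fibrations and symmetry. \textit{Topology Appl.} 159 (2012), 88--97.

\bibitem{I} S. Illman. The equivariant triangulation theorem for actions of compact Lie groups. \textit{Math. Ann.} 262 (1983), 487--501.

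\bibitem{I-M} N. Iwase and Y. Miyata. Topological complexity of $S^3/Q_8$ as fibrewise L-S category. \textit{Topol. Methods Nonlinear Anal.} 62 (2023).

\bibitem{Mi} J. Milnor. Groups which act on $S^n$ without fixed points. \textit{Amer. J. Math.} 79 (1957), 623--630.

\bibitem{Mw} Y. Minowa. On the topological complexity of non-simply connected spaces. arXiv:2603.09407 (2026).

\bibitem{R} Y.B. Rudyak. On higher analogs of topological complexity. \textit{Topology Appl.} 157 (2010), 916--920.

\bibitem{Sch} A. Schwarz. The genus of a fiber space. \textit{A.M.S. Transl.} 55 (1966), 49--140.

\end{thebibliography}
\end{document}
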